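# A short proof that finitely many rings achieve the capacity of the zero-dispersion fiber channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Fahs, Tchamkerten and Yousefi says that the per-sample zero-dispersion optical channel has a unique capacity-achieving input, with uniform phase and finitely many amplitudes. It covers peak, average-cost and joint constraints. We give a short proof that treats all three at once. It rests on one fact: the conditional entropy is analytic at every positive input amplitude, but its Taylor series at amplitude zero diverges. It can therefore agree with an analytic function at only finitely many points of an interval $[0,S]$. The proof also closes gaps in the original argument and settles the average-power case, which had been left open.

## 1. The theorem

### The channel

Scale the signal so that the total noise power $\sigma^2\mathcal L$ is $1$. The channel of [1] then maps $x\in\mathbb C$ to

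$$
Y=(x+B_1)\exp\Big(i\kappa\int_0^1|x+B_t|^2\,dt\Big). \tag{1}
$$

Here $B$ is a circularly symmetric complex Brownian motion with $\mathbb E|B_t|^2=t$, and $\kappa=\gamma\sigma^2\mathcal L^2\ne0$ is the scaled nonlinearity coefficient.

Let $W_x$ be the law of $Y$. Rotating $x$ rotates $W_x$, and $|Y|=|x+B_1|$. Throughout we write $x=se^{i\theta}$ and $y=re^{i\phi}$. The Lebesgue density of $W_x$ is the known series

$$
p(y|x)=\frac1\pi\sum_{m\in\mathbb Z}b_m\,e^{-a_m(r^2+s^2)}\,I_{|m|}(2b_mrs)\,e^{im(\phi-\theta)}, \tag{2}
$$

where $I_m$ is the modified Bessel function, $a_0=b_0=1$, and

$$
a_m=\omega_m\coth\omega_m,\qquad b_m=\frac{\omega_m}{\sinh\omega_m},\qquad \omega_m^2=im\kappa .
$$

This series goes back to [2, 3, 4]. The version printed in [1, 4] differs slightly from (2). The Appendix verifies (2) and shows that our proof covers both versions.

### Statement

Fix $0<\rho\le\infty$ and $0<A<\infty$, and put $J=\{s\in[0,\infty):s\le\rho\}$. Let $c:J\to[0,\infty)$ be real analytic on $J$, endpoints included, with $c(0)=0$. If $\rho=\infty$, assume that $c(s)/\ln s\to\infty$ as $s\to\infty$.

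An input law is *admissible* if $|X|\in J$ almost surely and $\mathbb E\,c(|X|)\le A$. The capacity $C(A)$ is the supremum of the mutual information over admissible laws.

> **Theorem.** The capacity is finite and is achieved by exactly one admissible law. Under this law the phase is uniform and independent of the amplitude, and the amplitude takes only finitely many values in each bounded interval. If $\rho<\infty$, or if $c(s)/s^2\to\infty$, the amplitude takes finitely many values in all.

This contains Theorem 1 of [1] in full. The three constraints there are:

- the peak constraint, which is $\rho<\infty$ and $c=0$;
- the average-cost constraint, which is $\rho=\infty$ and $c(s)/s^2\to\infty$;
- the joint constraint, which is $\rho<\infty$ with a cost $c$.

In [1] the cost must also be nondecreasing and analytic on a horizontal strip, and it must satisfy a growth condition in the joint case. We need none of these extra assumptions.

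### Previous work

Yousefi and Kschischang [4] conjectured the ring structure on numerical evidence. Fahs, Tchamkerten and Yousefi [1] gave the only proof I know of. It follows Smith's method [5] and uses eleven lemmas and three appendices. It has four parts:

1. It proves continuity of the mutual information through two-sided bounds on densities and entropy integrands.
2. It takes weak differentiability, the optimality conditions and the positivity of the multiplier from earlier papers.
3. It continues the optimality condition analytically.
4. It bounds that condition from above and below at large amplitude, and derives a separate contradiction for each constraint.

### What is new

We keep Smith's idea of combining the optimality condition with the identity theorem, but we obtain the contradiction at amplitude $0$ rather than at infinity (Lemma 2). This contradiction does not depend on the cost, the multiplier or the optimal output. Part 4 therefore disappears, and only a crude growth bound is needed to keep the support bounded. Semicontinuity of relative entropy replaces part 1, and it also gives a short direct proof of the optimality condition. All the estimates needed for the series (2) are in Lemma 1.

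The new argument also repairs the old one. Lemma 9 of [1] asserts analyticity on a neighborhood of $[0,\infty)$, and our Lemma 2 shows that this fails at $0$. So [1] does not exclude rings accumulating at the origin. In addition, the joint case in [1] keeps a strict inequality after passing to a limit, and so misses costs for which $\nu c(s)/s^2\to1$, where $\nu$ is the multiplier. We use no result of [1].

As a by-product, Section 5 answers the question left open in [1]. Under an average-power constraint alone, the optimal input has infinitely many rings.

Some ideas are borrowed. The dominance of the term $m=0$ in (2), and the deduction of uniform phase from uniqueness, appear in [1]. Guo, Wu, Shamai and Verdú [6] observed, for the binary-input Gaussian channel, that complex zeros of a density can destroy analyticity at zero signal strength. Step 2 below is a classical perturbation argument; compare [7].

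### Standard facts

The series $I_m(2w)=\sum_{k\ge0}w^{m+2k}/(k!\,(m+k)!)$ shows that $I_0\ge1$ on $\mathbb R$ and that

$$
|I_m(2w)|\le\min\Big(1,\frac{|w|^m}{m!}\Big)\,e^{2|w|}\qquad(w\in\mathbb C,\ m\ge0). \tag{3}
$$

The function $I_0$ has zeros on the imaginary axis. Also, $I_0(2w)\sim e^{2w}/\sqrt{4\pi w}$ as $w\to\infty$, uniformly in $|\arg w|\le\pi/4$. See [8, Ch. 9].

For an input law $P$, write $PW$ for the output law and $\mathcal I(P)$ for the mutual information. We use three textbook properties of relative entropy [9].

- **(D1)** $D(\cdot\|\cdot)$ is jointly lower semicontinuous under weak convergence, and $D(\cdot\|R)$ is strictly convex where it is finite.
- **(D2)** $\int D(W_x\|R)\,dP(x)=\mathcal I(P)+D(PW\|R)$ for every probability law $R$.
- **(D3)** $D(V\|R)\ge V(E)\ln(1/R(E))-\ln2$ for every event $E$.

The letter $K$ denotes a constant that may change from line to line and never depends on $y$.

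## 2. One estimate for the density

Let $\mu(dy)=\pi^{-1}e^{-r^2}dy$ be the standard complex Gaussian law. For $z,y\in\mathbb C$ put

$$
g(z,y)=\sum_{m\in\mathbb Z}b_m\,e^{-(a_m-1)(r^2+z^2)}\,I_{|m|}(2b_mrz)\,e^{im\phi}.
$$

By (2), $dW_s/d\mu=e^{-s^2}g(s,y)$ for $s\ge0$. Note that $g(0,y)=1$. Put $\varepsilon=\kappa^2/(\pi^4+\kappa^2)>0$.

**Lemma 1.** *The density $p$ is continuous, bounded and strictly positive. The function $g$ is continuous, and entire in $z$. For every $S>0$ there is $K$ such that*

$$
|g(z,y)-I_0(2rz)|\le Ke^{-\varepsilon r^2}\qquad(|z|\le S,\ y\in\mathbb C). \tag{4}
$$

*In particular, $g(z,y)=O(e^{2Sr})$ for $|z|\le S$.*

*Proof.* Euler's expansions of $\coth$ and $\sinh$ give

$$
a_m=1+2\sum_{n\ge1}\frac{im\kappa}{n^2\pi^2+im\kappa},\qquad
b_m=\prod_{n\ge1}\Big(1+\frac{im\kappa}{n^2\pi^2}\Big)^{-1}.
$$

Let $m\ne0$. Every summand has positive real part, and the first has real part at least $\varepsilon$. Every factor has modulus at most $1$, and the first two are $O(1/|m|)$. Hence

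$$
\operatorname{Re}a_m\ge1+2\varepsilon,\qquad |a_m-1|\le|m\kappa|,\qquad 0<|b_m|\le1,\qquad b_m=O(m^{-2}).
$$

By (3), the $m$th term of the sum in (2) has modulus at most $|b_m|e^{-(r-s)^2}\le|b_m|$. So (2) converges uniformly, and $p$ is continuous and bounded.

For $|z|\le S$ and $m\ne0$, (3) bounds the $m$th term of $g$ by

$$
e^{-2\varepsilon r^2+2rS}\,\frac{\big(rSe^{|\kappa|S^2}\big)^{|m|}}{|m|!}.
$$

So the series for $g$ converges locally uniformly. The terms with $m\neq0$ contribute at most $2e^{-2\varepsilon r^2+Kr}$, which gives (4).

For positivity, cut the fiber in half. The increments of $B$ are independent and circularly symmetric, so (1) is a cascade of two copies of the half-length channel. That channel is a rescaling of (1) with $\kappa/4$ in place of $\kappa$. If $p'$ is its density, then

$$
p(y|x)=\int p'(y|w)\,p'(w|x)\,dw .
$$

This holds for every $y$, because both sides are continuous in $y$. By (4) and $I_0\ge1$, we have $p'(w|x)>0$ for all large $|w|$. Since (2) is symmetric in $r$ and $s$, also $p'(y|w)>0$ for all large $|w|$. Hence $p(y|x)>0$. ∎

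## 3. A divergent Taylor series

Up to elementary terms and factors, the conditional entropy at amplitude $s$ is

$$
G(s)=\int g(s,y)\ln g(s,y)\,d\mu(y).
$$

**Lemma 2.** *The function $G$ is $C^\infty$ on $[0,\infty)$ and real analytic on $(0,\infty)$. Its Taylor series at $0$ has radius of convergence zero.*

The idea is that $g\ln g$ is close to a fixed function of $rs$ whose power series has a finite radius of convergence. Integrating over $y$ multiplies the $n$th coefficient by a Gaussian moment, and these moments grow faster than any exponential.

*Proof.* **Smoothness.** Fix $S>0$. On $[0,S]\times\mathbb C$ the function $g$ is bounded below by a positive constant. For large $r$ this follows from (4), and for bounded $r$ from positivity and compactness. By Lemma 1 and Cauchy's estimates, each $s$-derivative of $g$ is $O(e^{Kr})$ there. The same is then true of each $s$-derivative of $g\ln g$. So we may differentiate under the integral any number of times.

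**Analyticity at $s_0>0$.** Put $u(z,y)=e^{-2rz}g(z,y)$ on the disc $|z-s_0|\le s_0/2$. By (4) and the asymptotics of $I_0$,

$$
u(z,y)=(4\pi rz)^{-1/2}(1+o(1))\qquad(r\to\infty),
$$

uniformly in $z$ and $\phi$. Thus $u$ is bounded, and $\operatorname{Re}u>0$ for all large $r$. The remaining $y$ lie in a compact set, on which $u(s_0,y)>0$. After shrinking the disc, we therefore have $\operatorname{Re}u>0$ for all $y$.

With the principal logarithm, $e^{2rz}(2rz\,u+u\ln u)$ is a holomorphic extension of $g\ln g$ to this disc, and it is $O(e^{Kr})$. Its integral against $\mu$ is a holomorphic extension of $G$.

**Divergence at $0$.** In this part all logarithms are the branches that vanish at the origin. Let $\tau\in(0,\infty)$ be the least modulus of a zero of $I_0(2w)$, and write

$$
\psi(w)=I_0(2w)\ln I_0(2w)=\sum_n\psi_nw^n\qquad(|w|<\tau).
$$

The radius of convergence is exactly $\tau$. Otherwise $\psi(w)/I_0(2w)$ would be a meromorphic primitive of the logarithmic derivative of $I_0(2w)$ near a zero. This is impossible, because the logarithmic derivative has a nonzero residue there. Hence

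$$
\limsup_n|\psi_n|^{1/n}=1/\tau .
$$

Choose $t<\tau$ with $t\sqrt{1+\varepsilon}>\tau$. Near $z=0$ write

$$
\Delta(z,y)=g(z,y)\ln g(z,y)-\psi(rz)=\sum_n\Delta_n(y)z^n .
$$

On the disc $|z|\le t/r$, the functions $I_0(2rz)$, $1/I_0(2rz)$ and $\ln I_0(2rz)$ are bounded independently of $r$. For $r$ beyond some $r_0$, (4) therefore gives $g=I_0(2rz)\,(1+O(e^{-\varepsilon r^2}))$ on this disc. Taking $r_0$ large, we see that $\Delta$ is holomorphic and $O(e^{-\varepsilon r^2})$ there.

For $r\le r_0$, the function $\Delta$ is holomorphic and bounded on a fixed disc $|z|\le\delta$, because $g$ is continuous and $g(0,y)=1$. Cauchy's estimates on these two discs give

$$
|\Delta_n(y)|\le K(r/t)^ne^{-\varepsilon r^2}+K\delta^{-n}
$$

for all $y$, with $K$ independent of $n$.

Put $M_n=\int r^n\,d\mu=\Gamma(1+n/2)$. Then $M_n^{1/n}\to\infty$ and $\int r^ne^{-\varepsilon r^2}d\mu\le M_n(1+\varepsilon)^{-n/2}$. By differentiation under the integral, the $n$th Taylor coefficient of $G$ at $0$ is $G_n=\psi_nM_n+\int\Delta_n\,d\mu$. Therefore

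$$
\Big|\frac{G_n}{M_n}-\psi_n\Big|\le\frac{K}{(t\sqrt{1+\varepsilon})^n}+\frac{K}{\delta^nM_n}.
$$

The $n$th root of the right side has upper limit less than $1/\tau$. Hence $\limsup|G_n/M_n|^{1/n}=1/\tau$, and so $\limsup|G_n|^{1/n}=\infty$. ∎

**Corollary 3.** *Let $Q$ be a probability law whose density $q=dQ/d\mu$ is radial and satisfies $|\ln q|\le K(1+r^2)$. Then $D(W_x\|Q)$ is a continuous function of $s=|x|$. If $f$ is real analytic on $[0,S]$, the equation $D(W_s\|Q)=f(s)$ has finitely many solutions in $[0,S]$.*

*Proof.* By rotation invariance and $dW_s/d\mu=e^{-s^2}g$,

$$
D(W_x\|Q)=D(W_s\|Q)=-s^2+e^{-s^2}\Big(G(s)-\int g(s,y)\ln q(y)\,d\mu(y)\Big).
$$

By Lemma 1, the last integral is an entire function of $s$. This proves continuity. It also puts the equation in the form $G=F$, with $F$ real analytic on $[0,S]$.

Suppose there are infinitely many solutions. If they accumulate at a positive point, then $G=F$ on $(0,S]$ by the identity theorem. So in every case the solutions accumulate at $0$. By Rolle's theorem, all derivatives of $G-F$ vanish at $0$. Then $G$ has the same Taylor series as $F$, which converges near $0$. This contradicts Lemma 2. ∎

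## 4. Proof of the Theorem

### Step 1. A maximizer exists, and its output law is unique

Let $R$ be the law with Lebesgue density $\pi^{-1}(1+r^2)^{-2}$, and put $H(s)=D(W_s\|R)$. This function is continuous by Corollary 3. Since $p$ is bounded and $\mathbb E|Y|^2=1+s^2$, Jensen's inequality gives

$$
0\le H(s)\le K+2\ln(2+s^2).
$$

Either $J$ is compact, or $c(s)\to\infty$ and $H=o(c)$. In both cases the admissible laws form a nonempty convex set that is weakly compact, by Prokhorov's theorem. In both cases $H$ is uniformly integrable over this set. So $P\mapsto\int H\,dP$ is finite and weakly continuous on it.

The map $P\mapsto PW$ is weakly continuous, because (1) is continuous in $x$. By (D2),

$$
\mathcal I(P)=\int H\,dP-D(PW\|R).
$$

By (D1), $\mathcal I$ is therefore finite, concave and upper semicontinuous, so it attains its maximum. By strict convexity, all maximizers have the same output law $Q$.

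A rotation of a maximizer is a maximizer, so $Q$ is rotation invariant. Averaging (2) over $\phi$ gives, for any maximizer $P$,

$$
q(y)=\frac{dQ}{d\mu}(y)=\int e^{-s^2}I_0(2rs)\,dP,\qquad\text{so}\qquad 0<\int e^{-s^2}dP\le q(y)\le e^{r^2}. \tag{5}
$$

Thus Corollary 3 applies to $Q$.

### Step 2. The optimality condition

The function $C(\cdot)$ is finite, nondecreasing and concave on $(0,\infty)$. So there are $\nu\ge0$ and $\lambda\in\mathbb R$ such that $C(A')\le\lambda+\nu A'$ for all $A'>0$, with equality at $A'=A$. Consequently

$$
L(P')=\mathcal I(P')-\nu\int c\,dP'
$$

is at most $\lambda$ for every law $P'$ of finite cost with amplitude in $J$. It equals $\lambda$ at every maximizer $P$.

Fix a maximizer $P$ and a point $s\in J$. For $0<t<1$ put $P_t=(1-t)P+t\delta_s$ and $Q_t=P_tW$. Applying (D2) to $P_t$ and then to $P$,

$$
\mathcal I(P_t)=(1-t)\int D(W_x\|Q_t)\,dP+tD(W_s\|Q_t)\ge(1-t)\,\mathcal I(P)+tD(W_s\|Q_t).
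$$

Since $L(P_t)\le\lambda=L(P)$, this gives $D(W_s\|Q_t)\le\lambda+\nu c(s)$. Letting $t\to0$ and using (D1),

$$
D(W_s\|Q)\le\lambda+\nu c(s)\qquad(s\in J). \tag{6}
$$

The two sides of (6) have the same integral against $P$, because $L(P)=\lambda$. So under $P$ the amplitude lies almost surely in the set $Z\subseteq J$ where (6) is an equality.

### Step 3. Finitely many rings

By Corollary 3, $Z$ has finitely many points in each bounded interval. If $\rho<\infty$, it is finite.

Now let $\rho=\infty$. For the event $E_s=\{|y|>s-\sqrt s\}$ we have $W_s(E_s)\to1$ and $Q(E_s)\to0$ as $s\to\infty$. By (D3), $D(W_s\|Q)\to\infty$, so (6) forces $\nu>0$.

On the other hand, (5) and the boundedness of $p$ give $dW_s/dQ\le Ke^{r^2}$ with $K$ independent of $s$. Hence $D(W_s\|Q)\le K+s^2$. If $c(s)/s^2\to\infty$, then (6) is strict for all large $s$. So $Z$ is bounded, and therefore finite.

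### Step 4. Uniqueness and uniform phase

Let $\eta$ be the difference of two maximizers. Their output densities are continuous and agree by Step 1. Taking the $m$th Fourier coefficient in $\phi$ in (2), and using $b_m\neq0$, we get

$$
\int e^{-a_ms^2}I_{|m|}(2b_mrs)\,e^{-im\theta}\,d\eta(x)=0\qquad(r\ge0).
$$

Expand in powers of $r$. The series under the integral is dominated by $e^{-s^2+2rs}\le e^{r^2}$, so

$$
\int s^{|m|+2k}e^{-as^2}e^{-im\theta}\,d\eta(x)=0\qquad(k=0,1,2,\dots) \tag{7}
$$

at $a=a_m$.

The integral with $k=0$ is holomorphic in $a$ for $\operatorname{Re}a>0$. The other integrals are its derivatives, up to sign. So (7) holds throughout this half-plane, and in particular at $a=1$.

As $m$ and $k$ vary, this says that the measure $e^{-|x|^2}\eta$ annihilates every monomial $x^j\bar x^l$. Its Fourier transform on $\mathbb R^2$ extends to an entire function with zero Taylor series, so it vanishes. Hence $\eta=0$.

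The maximizer is therefore unique, and so it equals each of its rotations. That is, the optimal $X$ has the law of $|X|e^{iU}$, with $U$ uniform on $[0,2\pi)$ and independent of $|X|$. This completes the proof. ∎

## 5. Two complements

Neither of the following is needed for the Theorem.

### The average-power constraint

The Theorem applies to $\rho=\infty$ and $c(s)=s^2$. It gives a unique optimal input with uniform phase and discrete amplitude. Whether the number of rings is finite was left open in [1]. The answer is no, as Katz and Shamai [10] found for the noncoherent Gaussian channel.

**Proposition 4.** *Under the constraint $\mathbb E|X|^2\le A$ alone, the optimal input has infinitely many rings, and their radii tend to infinity.*

*Proof.* We first recall the bound $C(A)\le\ln(1+A)$ of Kramer, Yousefi and Kschischang [11]. Replace the integral in (1) by a Riemann sum. The channel becomes a cascade of $n$ stages, each of which adds Gaussian noise of variance $1/n$ and applies the area-preserving map $v\mapsto ve^{i\kappa|v|^2/n}$.

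By the entropy power inequality, the output given $x$ has entropy at least $\ln\pi e$. Equivalently, its relative entropy with respect to $\mu$ is at most $s^2$. By (D1), this passes to the limit $W_x$. Since $h(Y)\le\ln(\pi e(1+A))$, the bound follows.

By the Theorem, it now suffices to show that the optimal amplitude is unbounded. Suppose it is at most $S$. For large $s$, the event $E_s$ of Step 3 satisfies $Q(E_s)\le e^{-(s-\sqrt s-S)^2}$. Then (D3) gives $D(W_s\|Q)\ge(1-o(1))s^2$, so $\nu\ge1$ by (6). Taking $s=0$ in (6) gives $\lambda\ge0$. Hence

$$
C(A)=\lambda+\nu A\ge A>\ln(1+A),
$$

a contradiction. ∎

### The nonlinearity is necessary

The assumption $\kappa\ne0$, implicit in [1], cannot be dropped. For $\kappa=0$ the channel is $Y=x+B_1$. Let $P$ be uniform on the disc of radius $\rho<\infty$. Its output density is radial and log-concave, so

$$
c(s)=D(W_s\|PW)-D(W_0\|PW)
$$

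is an even, convex, unbounded function that extends to an entire function. It meets all the conditions of [1] for the joint constraint.

With $A=\int c\,dP$, (D2) gives $\mathcal I(P')\le D(W_0\|PW)+A=\mathcal I(P)$ for every admissible $P'$. So the continuous law $P$ is optimal.

## Appendix. The density formula

Put $T=\int_0^1|x+B_t|^2dt$. Mehler's formula (see [12]) states that, for $\omega>0$,

$$
\mathbb E\big[e^{-\omega^2T};\,x+B_1\in dy\big]=\frac b\pi\,e^{-a(r^2+s^2)+2brs\cos(\phi-\theta)}\,dy,
\qquad a=\omega\coth\omega,\quad b=\frac{\omega}{\sinh\omega}.
$$

By analytic continuation and continuity it holds whenever $\operatorname{Re}\omega^2\ge0$.

We have $|Y|=|x+B_1|$ and $\arg Y=\arg(x+B_1)+\kappa T$. Take $\omega^2=im\kappa$ and use $e^{w\cos\alpha}=\sum_kI_{|k|}(w)e^{ik\alpha}$. For every bounded measurable $f$ we obtain

$$
\mathbb E\big[f(|Y|)e^{-im\arg Y}\big]=e^{-im\theta}\int_0^\infty f(r)\,2rb_m\,e^{-a_m(r^2+s^2)}I_{|m|}(2b_mrs)\,dr .
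$$

These quantities determine the law of $Y$, and the uniformly convergent series (2) gives the same values. This proves (2).

The series printed in [1, 4] has the terms $m\ne0$ halved, and has $\theta+\kappa s^2$ in place of $\theta$. The Theorem also holds if that series is taken as the definition of the channel. The shift of $\theta$ is a relabeling of the inputs that preserves $|x|$ and fixes every rotation-invariant law. Halving the terms amounts to randomizing the output phase with probability $1/2$. The resulting density is at least $p/2>0$, and the rest of Sections 2–4 applies unchanged with those terms halved.
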